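\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\def\tX{{\widetilde{X}}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title[Smoothings of obstructed surfaces]{Residues at Wahl singularities and smoothings of obstructed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the first order local-to-global obstruction to the $\Q$-Gorenstein smoothing of any projective surface with Wahl singularities. It is a sum of residues, each read off from one curve of a Wahl chain. This gives criteria for smoothability when $H^2(X,T_X)\neq 0$, which we apply to simply connected surfaces with $p_g=0$. For $K^2=2$ we find an equisingular family of rational stable surfaces in which smoothability is decided by one cross-ratio. For $K^2=4$ we find surfaces with two Wahl singularities that can only be smoothed together, and nonsingular surfaces with ample canonical class whose Kuranishi space is not normal.
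\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Many surfaces of general type are known only as $\Q$-Gorenstein smoothings of singular ones. Y.~Lee and J.~Park \cite{LP07} obtained in this way simply connected surfaces with $p_g=0$ and $K^2=2$, starting from a rational surface with Wahl singularities, and the method was carried up to $K^2=4$ in \cite{PPS09}. Urz\'ua \cite{Urz16} calls a surface with Wahl singularities together with such a smoothing a \emph{W-surface}. He develops their birational geometry, and uses it to study the boundary of the KSBA compactification \cite{KSB88} through configurations of rational curves.

Let $X$ be a projective surface with only Wahl singularities. The basic existence question is whether $X$ is the special fiber of a W-surface. The answer is yes if $H^2(X,T_X)=0$, and this vanishing is behind the examples in \cite{LP07,PPS09,HP10,Urz16}. It implies that the singularities can be smoothed independently, that each gives its own boundary divisor, and that the deformation space is nonsingular. Without it there is no general method. For instance, Reyes and Urz\'ua \cite{RU22} construct surfaces with $H^2(X,T_X)\neq0$ whose rational blow-downs are small exotic $4$-manifolds, and they leave their smoothability open.

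Obstructed surfaces have been understood in special situations with $p_g>0$. Lee and Park \cite{LP11} smooth one through its quotient by an involution. Rana \cite{Ran17} treats stable quintics with a $\frac14(1,1)$ singularity, where one sees the two components of Horikawa \cite{Hor75}. Canonical rings are used in \cite{CFPRR23} to show that certain surfaces with $K^2=1$ and $p_g=2$ become smoothable on a divisor of their equisingular family. For du Val singularities the obstruction was studied by Burns and Wahl \cite{BW74}, and described through duality by Catanese \cite{Cat89}.

In \S\ref{s1} we follow the idea of using duality, and compute the obstruction for all Wahl singularities. Every Wahl chain has a distinguished curve, its center. A class in the dual of $H^2(X,T_X)$ defines a Laurent polynomial on the center, and the obstruction is its constant term (Proposition \ref{center} and Theorem \ref{residue}). So the computation takes place on one $\P^1$, however large the index is. In \S\ref{s2} we deduce criteria for smoothability (Theorem \ref{criterion}). One of them produces smoothings from the zeros of the residue in an equisingular family.

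The last two sections apply this to simply connected surfaces with $p_g=0$, where each feature of the unobstructed picture turns out to fail. In \S\ref{s3} we give a $6$-dimensional family of rational stable surfaces with $K^2=2$ and one Wahl singularity, and we determine exactly which members are smoothable. The general one is not (Theorem \ref{K2}). In \S\ref{s4} we give a family with $K^2=4$ and two Wahl singularities. Its general member is smoothable, but no deformation smooths just one of the singularities. Near the zeros of the residue we obtain our main application: \emph{there are nonsingular simply connected surfaces with $p_g=0$ and ample canonical class whose Kuranishi space is not normal} (Theorem \ref{K4}). In particular their deformations are obstructed, unlike those of the del Pezzo surfaces homeomorphic to them.

We know no earlier obstructed example with these properties. The closest is the recent surface of Szab\'o \cite{Sza26}, which is simply connected with $p_g=0$ and $K^2=4$ and contains four disjoint $(-2)$-curves. It has $H^2(T)\neq0$ by \cite{BW74}, but its canonical class is not ample. We also point out two limits of this paper. We do not compute the residues for the surfaces of \cite{RU22}, and we obtain no smoothing with $p_g=0$ and $K^2\geq5$. Simply connected surfaces with $p_g=0$ and $K^2=5,6$ were recently constructed by other means \cite{TMS26}.

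\subsection*{Notation} We work over $\C$. For a surface $X$ with Wahl singularities, $X^\circ$ is the nonsingular locus, $\phi\colon\tX\to X$ is the minimal resolution, and $D$ is the reduced exceptional divisor. We call $X$ \emph{stable} if $K_X$ is ample. All deformations are $\Q$-Gorenstein. A curve and its strict transforms have the same name, and $[b_1,\ldots,b_l]$ is a chain of $\P^1$'s with self-intersections $-b_i$.

\tableofcontents

\section{The residue at a Wahl singularity}\label{s1}

Let $P$ be the Wahl singularity $\frac1{n^2}(1,na-1)$, with orbifold coordinates $v_1,v_2$. Its minimal resolution is toric, with exceptional chain $D_1,\ldots,D_l$ of type $[b_1,\ldots,b_l]$. Put
$$\zeta=(v_1v_2)^n,$$
and let $w_i$ be the order of $\zeta$ along $D_i$. Then $b_iw_i=w_{i-1}+w_{i+1}$ with $w_0=w_{l+1}=n$, and the discrepancy of $D_i$ is $-1+w_i/n$.

Wahl chains are built from $[4]$ by repeatedly adding a $2$ at one end and increasing the other end by one \cite[Prop.3.11]{KSB88}. This operation keeps the old $w_i$, and gives the new curve the weight $w_1+w_l$. Hence exactly one curve $C$ of the chain has weight $1$. We call it the \emph{center}.

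Let $h$ generate the group of invariant Laurent monomials in $v_1,v_2$ of order zero along $C$. Since $\zeta$ has order one, $h$ and $\zeta$ form a basis of all invariant monomials. The restriction of $h$ is a coordinate on $C$, with zero and pole at the two torus fixed points. If $C$ is not an end of the chain, these are the points where $C$ meets its neighbors.

Let $\omega$ be a section of $\Omega^1\otimes K$ on a punctured neighborhood of $P$. Its pull-back extends over the origin of $\C^2$, and so
\begin{equation}\label{local}
\omega=(c_1\dlog v_1+c_2\dlog v_2)\otimes(\dlog v_1\wedge\dlog v_2),
\end{equation}
where $c_1,c_2$ are invariant power series divisible by $v_1v_2$. They vanish on every $D_i$. Therefore $\omega$ extends to a section of $\Omega^1(\log D)\otimes K$ on the resolution.

\begin{definition}
The \emph{residue} $\res_P(\omega)$ is the coefficient of the monomial $\zeta$ in $c_1-c_2$.
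\end{definition}

We use the functional $\res_P$ only up to a nonzero factor. Orbifold coordinates are not available in practice, and the next statement lets us avoid them.

\begin{proposition}\label{center}
Write $\omega=(A\dlog h+B\dlog\zeta)\otimes(\dlog h\wedge\dlog\zeta)$. Then
$$R_\omega:=(A/\zeta)|_C$$
is a Laurent polynomial in $h$. Its constant term is $\res_P(\omega)$, up to a nonzero factor independent of $\omega$.
\end{proposition}

\begin{proof}
The vector field $v_1\partial_{v_1}-v_2\partial_{v_2}$ kills $\zeta$, and so it is a nonzero multiple of $h\partial_h$ in the coordinates $(h,\zeta)$. The two logarithmic volume forms are proportional too. Thus $A$ is a nonzero constant times $c_1-c_2$. We have $A=\sum a_{ij}h^i\zeta^j$, where $(i,j)$ runs over interior lattice points of the cone of regular monomials. Hence $j\geq1$, and each $j$ occurs finitely often because $C$ is exceptional. So $R_\omega=\sum_ia_{i1}h^i$, with constant term $a_{01}$.
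\end{proof}

A rational function on $C$ is determined up to a constant by its divisor. For this reason, to compute $R_\omega$ it will be enough to know the divisors of $\zeta$ and $h$ near $C$.

Now let $X$ be a projective surface whose singularities $P_1,\ldots,P_r$ are Wahl. By Serre duality, $H^2(X,T_X)$ is dual to
$$V(X):=\operatorname{Hom}(T_X,\O_X(K_X))=H^0(X^\circ,\Omega^1\otimes K).$$
The versal deformation of a Wahl singularity is
\begin{equation}\label{versal}
(x_1x_2=x_3^n+t)\subset\tfrac1n(1,-1,a)\times\C_t,
\end{equation}
where $x_1=v_1^n$, $x_2=v_2^n$, $x_3=v_1v_2$ on the special fiber; see \cite{Hack12}. We write $t_i$ for the parameter at $P_i$.

\begin{theorem}\label{residue}
Rescale each $\res_{P_i}$ by a suitable nonzero constant. Then the local deformations $t_i=\tau_i\epsilon$ over $\C[\epsilon]/(\epsilon^2)$ are induced by a deformation of $X$ if and only if
$$\sum_{i=1}^r\tau_i\res_{P_i}(\omega)=0\qquad\text{for all }\omega\in V(X).$$
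\end{theorem}

\begin{proof}
Take disjoint small Stein neighborhoods $N_i$ of the $P_i$. The family \eqref{versal} is trivialized by the functions $x_1,x_3$ on $x_1\neq0$, and by $x_2,x_3$ on $x_2\neq0$. The two corresponding lifts of $\partial_t$ differ by
$$\vartheta=\frac1{n\zeta}\,(v_2\partial_{v_2}-v_1\partial_{v_1}).$$
So this \v Cech cocycle represents the Kodaira--Spencer class $\vartheta_i\in H^1(N_i\setminus P_i,T_X)$ of \eqref{versal}.

A first order deformation of $X$ is obtained by gluing deformations of $X^\circ$ and of the $N_i$. Hence one with the given local behavior exists if and only if $(\tau_i\vartheta_i)$ comes from $H^1(X^\circ,T_X)$. By the Mayer--Vietoris sequence
$$H^1(X^\circ,T_X)\to\bigoplus_iH^1(N_i\setminus P_i,T_X)\xrightarrow{\ \delta\ }H^2(X,T_X),$$
this means $\sum\tau_i\,\delta(\vartheta_i)=0$.

By functoriality of this sequence, the pairing of $\delta(\vartheta_i)$ with $\omega$ is the trace of the class of $\omega(\vartheta_i)$ in $H^2(X,\O_X(K_X))$. By local duality, it is a nonzero constant times the Grothendieck residue of
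$$\omega(\vartheta)=\frac{c_2-c_1}{n\zeta}\,\dlog v_1\wedge\dlog v_2,$$
that is, of its integral over a small torus $|v_1|=|v_2|=\varepsilon$. This integral extracts the coefficient of $\zeta$ in $c_2-c_1$.
\end{proof}

\section{Criteria for smoothability}\label{s2}

Let $X$ be a stable surface whose singularities $P_1,\ldots,P_r$ are Wahl. We recall some facts from \cite[\S3]{Hack12} and \cite[\S4]{RU22}. There is a universal deformation space $\Def(X)$. It is a local chart of the KSBA stack, and so it is universal at nearby points as well. Its tangent space $T^1$ and obstruction space $T^2$ fit in a natural exact sequence
\begin{equation}\label{seq}
0\to H^1(X,T_X)\to T^1\xrightarrow{(dt_i)}\C^r\xrightarrow{\ \ob\ }H^2(X,T_X)\to T^2\to0,
\end{equation}
and $\Def(X)$ is cut out in $(T^1,0)$ by at most $\dim T^2$ equations of order at least two. The equisingular deformations form the subspace $t_1=\ldots=t_r=0$, with tangent space $H^1(X,T_X)$. Finally, by \cite[Thm.4.1]{RU22},
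\begin{equation}\label{RR}
h^1(X,T_X)-h^2(X,T_X)=10\chi(\O_X)-2K_X^2-r.
\end{equation}

Theorem \ref{residue} computes the kernel of $\ob$. In particular $\ob$ has the same rank as
$$\res=(\res_{P_1},\ldots,\res_{P_r})\colon V(X)\to\C^r.$$

\begin{theorem}\label{criterion}
Let $X$ be a stable surface with only Wahl singularities.
\begin{enumerate}
\item Assume that $\res$ is injective. Then $\Def(X)$ is nonsingular. If moreover there is a relation $\sum\tau_i\res_{P_i}=0$ with all $\tau_i\neq0$, then $X$ is smoothable.
\item Assume that $\res$ is surjective, and that the equisingular deformation space has dimension $h^1(X,T_X)$. Then every deformation of $X$ is equisingular.
\item Assume that $h^2(X,T_X)=1$ and $\res=0$, but that $X$ has arbitrarily small equisingular deformations with $\res\neq0$. Then $X$ is smoothable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The map $\ob$ is surjective, and so $T^2=0$. By Theorem \ref{residue} there is a tangent vector with all $dt_i\neq0$. Any arc in that direction is a smoothing.

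(2) The map $\ob$ is injective, and so $T^1=H^1(X,T_X)$. The equisingular subspace has dimension $\dim T^1$, and therefore it is all of $\Def(X)$.

(3) Here $\ob=0$. Thus $t_1,\ldots,t_r$ extend to a system of coordinates on $(T^1,0)$, and $\Def(X)=(f=0)$ for some $f$ of order at least two. Suppose that $X$ is not smoothable. Then $(f=0)$ is contained in $(t_1\cdots t_r=0)$ as a set, and so $f$ is a unit times a monomial of degree at least two in the $t_i$. Hence $df$ vanishes along the equisingular locus. At each point of that locus the $dt_i$ are then independent on the tangent space of $\Def(X)$. By Theorem \ref{residue} the corresponding surface has $\res=0$, a contradiction.
\end{proof}

We also need fundamental groups. The group of the link of a Wahl singularity is cyclic of order $n^2$, generated by a meridian of $D_1$. A meridian of $D_i$ is $\alpha_i$ times this generator, where
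$$\alpha_0=0,\qquad\alpha_1=1,\qquad\alpha_{i+1}=b_i\alpha_i-\alpha_{i-1}.$$
This group surjects onto that of the Milnor fiber. So if $X^\circ$ is simply connected, then so is any smoothing of $X$; cf. \cite{LP07}.

A \emph{bridge} is a nonsingular rational curve in $\tX$ meeting $D$ transversally at exactly two points. It makes one of the two meridians conjugate to the inverse of the other. We call it \emph{primitive} if both meridians generate the groups of their links. The next lemma is a Lefschetz argument in the spirit of \cite{Nor83}.

\begin{lemma}\label{pi1}
Assume that $\tX$ is simply connected. Let $\Gamma$ be the union of $D$ and some pairwise disjoint primitive bridges. If $\Gamma$ is connected and its intersection matrix is not negative semidefinite, then $\pi_1(X^\circ)$ is a quotient of the group of the link of $P_1$.
\end{lemma}

\begin{proof}
By Perron--Frobenius, there is an effective divisor $H$ with support $\Gamma$ which is positive on each component of $\Gamma$. By \cite[III, Thm.4.2]{Har70}, a multiple $|kH|$ is base point free and defines a birational morphism. A regular neighborhood $N$ of $\Gamma$ contains general members of $|kH|$. By the Lefschetz theorem \cite[Thm.1.1]{FL81}, the map $\pi_1(N\setminus D)\to\pi_1(X^\circ)$ is then surjective.

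Up to homotopy, $N\setminus D$ consists of the links, joined by one cylinder for each bridge. Choose a maximal tree in this graph of spaces. Since the bridges are primitive, the groups of all links have the same image $\Lambda$, and each remaining generator conjugates a generator of $\Lambda$ into another. So the image of $\Lambda$ is normal in $\pi_1(X^\circ)$. The quotient by it is $\pi_1(\tX)=1$.
\end{proof}

In the examples we check ampleness by Nakai's criterion. We write $\phi^*K_X$ numerically as an effective $\Q$-divisor, show that it is positive on its components not in $D$, and show that every other curve meets its support.

\section{A cross-ratio which decides smoothability}\label{s3}

Let $\rho\in\C\setminus\{0,\pm1\}$ and $s_1,s_2,s_3,b,c\in\C$. Put
\begin{align*}
p(s,\lambda)={}&s^2(s-1)^2+\lambda\big(2cs+a_2s^2+a_3s^3+(\rho^2-1)s^4\big)\\
&+\lambda^2(c^2+a_1s+bs^2)+a_0\lambda^3,
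\end{align*}
where $a_0,\ldots,a_3$ are determined by $p(s,1)=\rho^2(s-s_1)^2(s-s_2)(s-s_3)$. With $s=x_1/x_0$ and $\lambda=x_2/x_0^2$, consider the sextic
$$S=\big(x_3^2=x_0^6\,p(s,\lambda)\big)\subset\P(1,1,2,3).$$
We call the parameters \emph{admissible} if the $s_i$ are distinct, the anticanonical curve $G=(x_0=0)$ is nonsingular of genus one, and the only singularity of $S$ is an $A_2$ point at $s=\lambda=0$.

For every $\rho$, a general choice of the other parameters is admissible. Indeed, $G$ is given by $x_3^2=x_2(a_0x_2^2+bx_1^2x_2+(\rho^2-1)x_1^4)$. Changing $b$ adds to $p$ a multiple of $\lambda(\lambda-1)s^2$. For general $b$, the curve $p=0$ is then nonsingular at $(1,0)$ and $(s_1,1)$, and by Bertini also outside $\lambda(\lambda-1)s=0$. Its other points on these three lines, except the origin, are simple roots of $p$ on a line. At the origin the quadratic part of $p$ is $(s+c\lambda)^2$, and it has no common factor with the cubic part for general $b$.

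Fix admissible parameters. Let $Y$ be obtained from $S$ by resolving the $A_2$ point and blowing up $(0:1:0:0)$, with exceptional curve $E$. Then $K_Y\sim-G$, and $\lambda\colon Y\to\P^1$ is a rational elliptic fibration with fiber $2G$ over $\infty$. The $(-1)$-curve $E$ is a bisection. In the coordinate $e=x_3/(x_0x_1^2)$ on $E$ we have
$$\lambda|_E=\frac{e^2-1}{\rho^2-1}.$$
The fiber $F$ over $1$ is irreducible with one node, and meets $E$ at $e=\pm\rho$. The fiber over $0$ is a cycle $\Theta=\Theta_1+\ldots+\Theta_4$ of type $I_4$. Here $\Theta_2,\Theta_3$ lie over the $A_2$ point, and $\Theta_1,\Theta_4$ meet $E$ at $e=1$ and $e=-1$ respectively. As $-K_S$ is ample, $\Theta_2$ and $\Theta_3$ are the only components of fibers disjoint from $E$.

We blow up the node of $F$. We blow up $\Theta_1\cap\Theta_4$ and $E\cap\Theta_4$, with exceptional curves $L_1$ and $L_2$. Finally we blow up three times the point $e=-\rho$ of the successive strict transforms of $E$, with exceptional curves $M_1,M_2,M_3$ in that order. The resulting surface $\tX$ contains the following Wahl chain, of index $36$ and with center $E$.
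$$\begin{array}{c|cccccccc}
&M_2&M_1&F&E&\Theta_1&\Theta_2&\Theta_3&\Theta_4\\ \hline
b_i&2&2&5&5&3&2&2&4\\
w_i&25&14&3&1&2&5&8&11\\
\alpha_i&1&2&3&13&62&173&284&395
\end{array}$$
Let $X$ be its contraction.

\begin{theorem}\label{K2}
The surface $X$ is rational and stable, with $K_X^2=2$ and $\pi_1(X^\circ)=1$. It is smoothable if and only if $\rho=-5$.
\end{theorem}

\begin{proof}
\textbf{(I)} \emph{Invariants.} We have $K_X^2=-6+8=2$. From $F\sim-2K_Y$ we get
$$2K_{\tX}+F\sim2L_1+2L_2+M_1+2M_2+3M_3.$$
The discrepancy of $F$ is less than $-\frac12$. Hence $\phi^*K_X$ is numerically equivalent to an effective divisor with support $D\cup L_1\cup L_2\cup M_3$. Its degrees on $L_1,L_2,M_3$ are $\frac{23}{36},\frac{24}{36},\frac{10}{36}$. This support contains $F$ and the total transforms of $\Theta$ and $E$, and so it meets every other curve. Thus $K_X$ is ample.

The bridges $L_2$ and $M_3$ are primitive. On the blow-up of $Y$ at the node of $F$ we have $(F+2E)^2=0$ and $(F+2E)\cdot\Theta_1>0$. So Lemma \ref{pi1} applies to $D\cup L_2\cup M_3$, and $\pi_1(X^\circ)$ is cyclic. The bridges $M_3$ and $L_1$ show that it is killed by $1+13=14$ and by $62+395=457$. Therefore it is trivial.

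\textbf{(II)} \emph{The space $V(X)$.} An element of $V(X)$ gives a section of $\Omega_Y^1(\log(F+\Theta+E))\otimes K_Y$ outside a finite set, and hence on all of $Y$. Its Poincar\'e residue along $E$ is a section of $K_Y|_E=\O_{\P^1}(-1)$, and so it vanishes. The only linear relation among the classes of $F,\Theta_1,\ldots,\Theta_4$ is $F\sim\Theta$. Thus $H^0(Y,\Omega_Y^1(\log(F+\Theta)))$ is spanned by $\dlog\mu$, where $\mu=\lambda/(\lambda-1)$. Let $\Omega$ be a $2$-form on $Y$ with divisor $-G$. It follows that every element of $V(X)$ is a multiple of
$$\omega=\dlog\mu\otimes\Omega.$$
Conversely $\omega\in V(X)$, because $d\mu$ vanishes along the double fiber and $\Omega$ vanishes along the exceptional curves of $\tX\to Y$. Hence $h^2(X,T_X)=1$, and $h^1(X,T_X)=6$ by \eqref{RR}.

\textbf{(III)} \emph{The residue.} On $E$ we may take $h=(e-\rho)/(e-1)$. Near $E$, the divisor of $\dlog h\wedge d\zeta$ is $2F+\Theta_1$, and that of $\Omega$ is $L_2+3M_3-G$. Also $\mu|_E=(e^2-1)/(e^2-\rho^2)$. So on $E$, up to nonzero constants,
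$$\frac{\Omega}{\dlog h\wedge d\zeta}=\frac{(e+1)(e+\rho)^3}{(e-\rho)^2(e-1)},\qquad\frac{\dlog\mu}{\dlog h}=\frac{e}{(e+1)(e+\rho)}.$$
Their product is $R_\omega$. In terms of $h$, and again up to a nonzero constant,
$$R_\omega=\frac{(h-\rho)\big((1+\rho)h-2\rho\big)^2}{h^2}.$$
The constant term is $-\rho(\rho+1)(\rho+5)$. By Proposition \ref{center}, the residue vanishes exactly for $\rho=-5$.

\textbf{(IV)} \emph{Conclusion.} Admissibility is an open condition. So if $\rho=-5$, then $X$ is smoothable by Theorem \ref{criterion}(3).

Let $\rho\neq-5$. The surface $\tX$ has at most countably many $(-1)$-curves, and so $X$ determines $(Y,E,F,\Theta)$ up to countably many choices. These data determine $\lambda$. They also determine the coordinate $s$ on the pencil $|-K_S|$, which is $\infty$ on $G$, $0$ at the $A_2$ point, and $1$ at $\Theta_1\cap\Theta_4$. Hence they determine our six parameters up to finitely many choices. The equisingular deformation space of $X$ therefore has dimension $6=h^1(X,T_X)$, and Theorem \ref{criterion}(2) applies.
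\end{proof}

\begin{remark}
These surfaces are dense in a $6$-dimensional component of the KSBA space with $K^2=2$ and $\chi=1$. Along the divisor $\rho=-5$ it meets the closure of the locus of nonsingular simply connected surfaces. The family is connected and equisingular, and so all of its members have diffeomorphic rational blow-downs. In particular all these blow-downs carry complex structures, although the general member has no smoothing.
\end{remark}

\section{Non-normal deformation spaces with $K^2=4$}\label{s4}

\subsection{The configuration}

Let $\Sigma$ be the nonsingular toric surface with rays $(\pm1,0)$, $(0,\pm1)$, $(\pm1,\pm1)$. Let $x,y$ be the torus coordinates, and $z=x/y$. Let $\iota$ be the involution $(x,y)\mapsto(1/x,1/y)$. \emph{In this section a prime always denotes the transform by $\iota$.} The toric boundary is a cycle $C_1,\ldots,C_4,C_1',\ldots,C_4'$, where
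\begin{itemize}
\item $C_1$ has $x=y=\infty$, coordinate $z$, and $C_1^2=-1$;
\item $C_2$ has $x=\infty$, coordinate $y$, and $C_2^2=-2$;
\item $C_3$ has $x=\infty$, $y=0$, coordinate $xy$, and $C_3^2=-1$;
\item $C_4$ has $y=0$, coordinate $x$, and $C_4^2=-2$.
\end{itemize}

Take $u\in\C$ such that $U=u^2$ satisfies
\begin{equation}\label{open}
U\notin\{0,\pm1,3,\tfrac13\},\qquad U^2-6U+1\neq0,\qquad3U^2-2U+3\neq0,
\end{equation}
and put
$$m=\frac{3-U}{1-3U},\qquad\kappa=2(1+m)u.$$
By \eqref{open} we have $m\notin\{0,\pm1,U\}$, $mU\neq\pm1$, and $mU^2\neq-1$. Define
$$p=Uz+m,\qquad\ell=z+mU,\qquad f=py+\frac{\ell'}{y}-\kappa,$$
and let $E$ and $F$ be the closures in $\Sigma$ of the curves $\ell=0$ and $f=0$.

The function $f=Ux+1/x+my+mU/y-\kappa$ has a simple pole along each boundary curve, and so $F\sim-K_\Sigma$ and $F^2=4$. Its discriminant with respect to $y$, for fixed $z$, is
$$\kappa^2-4p\ell'=-4m(Uz-1)^2/z.$$
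Thus $F$ is irreducible and rational, with a node at $(z,y)=(1/U,u)$. It meets $E$ transversally at two points of the torus. It meets $C_1$ at $p=0$, $C_1'$ at $\ell'=0$, $C_3$ at the point $o$ given by $xy=-m$, and $C_3'$ at $o'$.

Let $q\in E$ be the point with $y=(m-1)/(2mu)$. Then $f'(q)=0$, and
$$2u(m-1)f(q)=(m+1)(U-1)\big((3m-1)U-m+3\big)=0$$
by the choice of $m$. Since $F\cdot F'=4$ and $E\cdot F'=2$, we conclude that
$$F\cap F'=\{o,o',q,q'\},\qquad E\cap F'=\{q,\ E\cap C_1\},$$
and that these intersections are transversal.

We blow up $o$, $q$, and the node of $F$. We blow up $E\cap C_1$ and $E\cap C_1'$, with exceptional curves $L_1$ and $L_2$. We blow up $C_4\cap C_1'$, with exceptional curve $C_5$, and then $C_5\cap C_1'$, with exceptional curve $L_3$. We also perform the seven symmetric blow-ups. The resulting surface $\tX$ contains the following Wahl chain, of index $25$ and with center $C_1$.
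$$\begin{array}{c|ccccccc}
&E&F&C_1&C_2&C_3&C_4&C_5\\ \hline
b_i&3&5&5&2&2&3&2\\
w_i&9&2&1&3&5&7&16\\
\alpha_i&1&3&14&67&120&173&399
\end{array}$$
It is disjoint from its transform by $\iota$. Let $X=X_u$ be the contraction of both chains. The involution $\iota$ acts on $X$ and exchanges the two singular points $P_1,P_2$.

\begin{proposition}\label{stable4}
The surface $X$ is rational and stable, with $K_X^2=4$ and $\pi_1(X^\circ)=1$. Its equisingular deformation space has positive dimension.
\end{proposition}

\begin{proof}
We have $K_X^2=4-14+14=4$. From $F+F'\sim-2K_\Sigma$ we get
$$2K_{\tX}+F+F'\sim Z+Z',\qquad Z=L_1+2L_2+2C_5+4L_3.$$
The discrepancy of $F$ is less than $-\frac12$. So $\phi^*K_X$ is numerically equivalent to an effective divisor whose support is the union of $D$ and the $L_i,L_i'$. Its degrees on $L_1,L_2,L_3$ are $\frac{38}{25},\frac{15}{25},\frac8{25}$.

Suppose that a curve $\Gamma$ is disjoint from this support. Then $\Gamma$ is not exceptional over $\Sigma$, and $K_{\tX}\cdot\Gamma=0$. Outside the support, the divisor of $\dlog x\wedge\dlog y$ consists of the exceptional curves over $q$, $q'$ and the two nodes, each with coefficient $1$. So $\Gamma$ misses them. Hence it misses the total transform of $E$, which is a fiber of $z$. Then $\Gamma$ is the closure of a curve $z=\text{const}$ in the torus. Such a curve meets the total transform of $C_1$, which lies in the support, a contradiction. Thus $K_X$ is ample.

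The bridges $L_2,L_3,L_2',L_3'$ are primitive. On the blow-up of $\Sigma$ at $o$, $o'$, $E\cap C_1$ and $E'\cap C_1'$, the strict transform of the boundary is a cycle of eight $(-2)$-curves. It has square zero and meets $F$. Its total transform in $\tX$ lies in the union of $D$ and these four bridges, and so Lemma \ref{pi1} applies. Thus $\pi_1(X^\circ)$ is cyclic of order dividing $625$. The exceptional curve over the node of $F$ is a bridge, which shows that this group is killed by $3+3$. So it is trivial.

Finally, $C_2$, $L_3'$, $F$, $L_1$ meet $C_1$ at $z=\infty$, $0$, $-m/U$, $-mU$, with cross-ratio $U^2$. Since $\tX$ has at most countably many $(-1)$-curves, each isomorphism class occurs for at most countably many $u$.
\end{proof}

\subsection{The obstruction space}

From now on we use the coordinates $(z,y)$. Put
$$g=\ell\ell'=mU(z+1/z)+1+m^2U^2,\qquad\Omega=\dlog z\wedge\dlog y,$$
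and let $z_0=-m/U$ be the root of $p$.

\begin{proposition}\label{form}
We have $h^1(X,T_X)=h^2(X,T_X)=1$. The space $V(X)$ is spanned by a form
\begin{equation}\label{omega}
\omega=\frac{\Phi\dlog y-\Psi\dlog z}{ff'g}\otimes\Omega
\end{equation}
with $\iota^*\omega=-\omega$, where
$$\Phi=g\,(py+p'/y-\kappa_1),\qquad\kappa_1=(U+m)(U+1)/u,$$
and $\Psi=\psi y+\psi_0+\psi'/y$ for Laurent polynomials $\psi,\psi_0$ in $z$. Moreover $\psi=a_2z^2+a_1z+a_0+a_{-1}z^{-1}$ satisfies
\begin{gather*}
a_2=\frac{mU(1-3U)}4,\qquad a_{-1}=-\frac{m^2U(U+1)}4,\\
\psi(z_0)=-m\,g(z_0)\,\frac{3U^2-2U+3}{8U}.
\end{gather*}
\end{proposition}

\begin{proof}
Let $\omega\in V(X)$. Outside a finite subset of $\Sigma$, it is a section of $\Omega^1_\Sigma\otimes K_\Sigma$ with logarithmic poles along the boundary and along $E,E',F,F'$. Write it as in \eqref{omega}. Then $\Phi$ and $\Psi$ are Laurent polynomials, and the vector field
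$$\xi=\Phi\,z\partial_z+\Psi\,y\partial_y$$
is tangent to $E,E',F,F'$. Along the boundary, $\Phi$ and $\Psi$ have at most the poles of $fg$. So they are combinations of the monomials
$$z^iy\ \ (-1\leq i\leq2),\qquad z^i\ \ (-1\leq i\leq1),\qquad z^iy^{-1}\ \ (-2\leq i\leq1).$$

Tangency to $E$ and $E'$ gives $\Phi=g\varphi$, with $\varphi$ a combination of $1,x^{\pm1},y^{\pm1}$. The field $y^{-1}\xi$ is regular at $F\cap C_1$ and tangent to both curves, and so it vanishes there. Since $g(z_0)=(m^2-1)(U^2-1)\neq0$, the coefficient of $y$ in $\varphi$ is a multiple of $p$. Arguing in the same way on $C_1'$, we get $\varphi=k_1py+k_2p'/y-k_0$ with constants $k_i$. The field $\xi$ also vanishes at the nodes of $F$ and $F'$, where $g\neq0$. This gives
$$k_0=k_1(1+m)u+k_2\frac{U^2+m}u=k_1\frac{U^2+m}u+k_2(1+m)u.$$
Hence $(k_1-k_2)(U-1)(m-U)=0$, and so $k_1=k_2$ and $k_0=k_1\kappa_1$. If $k_1=0$, then $\Psi$ is divisible by $ff'$, and so $\Psi=0$ because of its degree in $y$.

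Therefore $h^2(X,T_X)\leq1$. On the other hand, $h^2(X,T_X)=h^1(X,T_X)\geq1$ by \eqref{RR} and Proposition \ref{stable4}. So there is a unique $\omega$ with $k_1=1$. As $\Phi'=\Phi$, uniqueness gives $\iota^*\omega=-\omega$ and $\Psi'=\Psi$.

Near $o$ we use the coordinates $v=xy$ and $y$. The field $(y/z)\xi$ is regular there and equals $(\hat\Phi+2\hat\Psi)\,v\partial_v+\hat\Psi\,y\partial_y$, where $\hat\Phi=(y/z)\Phi$ and $\hat\Psi=(y/z)\Psi$. On $C_3=(y=0)$ we have
$$\hat\Phi=mU(Uv+m),\qquad\hat\Psi=a_2v+a_{-1}.$$
This field is tangent to the three pairwise transversal curves $C_3,F,F'$. So it vanishes at $o$, where $v=-m$, and its linear part there is scalar. These two facts give
\begin{gather*}
m^2U(1-U)+2(a_{-1}-ma_2)=0,\\
-m(mU^2+2a_2)=a_{-1}-ma_2,
\end{gather*}
from which we get $a_2$ and $a_{-1}$.

Finally, on $F$ we have
$$0=\xi(f)=\Phi\,\Big(Uzy-\frac1{zy}\Big)+\Psi\,\Big(py-\frac{\ell'}y\Big).$$
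We divide by $y$ and approach $F\cap C_1$ along $F$. Then $y\to\infty$, $z\to z_0$ and $py\to\kappa$. We obtain $\kappa\,\psi(z_0)=m\,g(z_0)(\kappa-\kappa_1)$. It remains to note that
$$\frac{\kappa-\kappa_1}\kappa=\frac{(U-1)(m-U)}{2U(1+m)}=-\frac{3U^2-2U+3}{8U}.\qedhere$$
\end{proof}

\subsection{The residue}

\begin{proposition}\label{res4}
The two residues of $\omega$ vanish if $15U^2+12U-11=0$, and both are nonzero otherwise.
\end{proposition}

\begin{proof}
By symmetry it is enough to work on the center $C_1$. Near $C_1$ in $\tX$, the divisor of $\zeta$ is $C_1+2F+3C_2$, and that of $1/y$ is $C_1+L_1+L_2'+3L_3'$. So, up to nonzero constants,
$$(y\zeta)|_{C_1}=\frac{p^2}{z^4g},\qquad h|_{C_1}=p.$$
Let $\theta=z\,d/dz$. On $C_1$ we have $\Phi/y=gp$ and $\Psi/y=\psi$. Hence the restriction of $y^{-1}\xi(\log\zeta)$ to $C_1$ is
$$\sigma=gp\;\theta\log\frac{p^2}{z^4g}-\psi=2Uzg-p\,\theta g-4pg-\psi.$$

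Write $\Omega=J\dlog h\wedge\dlog\zeta$. On $C_1$ we have $J=-\dlog z/\dlog h$, which is a constant times $p/z$. The numerator in \eqref{omega} is the contraction of $\Omega$ with $\xi$, and so it equals $J\big(\xi(\log h)\dlog\zeta-\xi(\log\zeta)\dlog h\big)$. Thus, in the notation of Proposition \ref{center},
$$A=-\frac{J^2\,\xi(\log\zeta)}{ff'g}.$$
On $C_1$ we have $ff'/y^2=p\ell$. Therefore, up to a nonzero constant,
$$R_\omega=\frac{z\gamma}p,\qquad\text{where }\gamma=\frac{z\sigma}\ell.$$
The function $R_\omega$ has poles only at $z_0$ and $\infty$. So $\ell$ divides the cubic polynomial $z\sigma$, and $\gamma=\gamma_2z^2+\gamma_1z+\gamma_0$. The constant term of $R_\omega$ as a Laurent polynomial in $p$ is $1/U$ times
$$\frac{d(z\gamma)}{dz}(z_0)=2\gamma(z_0)+\gamma_2z_0^2-\gamma_0.$$

The coefficients of $z^2$ and $z^{-1}$ in $\sigma$ are $-3mU^2-a_2$ and $-3m^2U-a_{-1}$. Also $\sigma(z_0)=-2m\,g(z_0)-\psi(z_0)$, and
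$$\frac{z_0}{\ell(z_0)}=\frac1{1-U^2},\qquad g(z_0)=-\frac{8(U^2-1)^2}{(1-3U)^2}.$$
Proposition \ref{form} now gives
\begin{gather*}
\gamma_2=-\frac{mU(9U+1)}4,\qquad\gamma_0=\frac{m(U-11)}4,\\
\gamma(z_0)=\frac{3m(U^2-1)(U^2-6U+1)}{U(1-3U)^2}.
\end{gather*}
So $2\gamma(z_0)+\gamma_2z_0^2-\gamma_0$ is $\frac m{4U(1-3U)^2}$ times
\begin{align*}
&24(U^2-1)(U^2-6U+1)-(9U+1)(3-U)^2-U(U-11)(1-3U)^2\\
&\qquad=15U^4-48U^3-14U^2+80U-33\\
&\qquad=(U-1)(U-3)(15U^2+12U-11).\qedhere
\end{align*}
\end{proof}

The roots $U=(-6\pm\sqrt{201})/15$ of the last factor satisfy \eqref{open}.

\subsection{The deformation spaces}

\begin{theorem}\label{K4}
Every $X_u$ is smoothable. Its small smoothings are simply connected surfaces with $p_g=0$, $K^2=4$ and ample canonical class.
\begin{enumerate}
\item If $15U^2+12U-11\neq0$, then $\Def(X_u)$ is nonsingular of dimension $2$, and no deformation of $X_u$ smooths one singularity while keeping the other.
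\item If $15U^2+12U-11=0$, then
$$\Def(X_u)=\big((t_1-t_2)\,k(s,t_1,t_2)=0\big)\subset(\C^3,0),$$
where $t_1,t_2$ are the parameters at $P_1,P_2$, $k(0,0,0)=0$, and $k(s,0,0)$ is not identically zero.
\end{enumerate}
In particular, there is a one-dimensional family of nonsingular simply connected surfaces with $p_g=0$, $K^2=4$ and ample canonical class, whose Kuranishi spaces are non-normal, of dimension $2$ and embedding dimension $3$.
\end{theorem}

\begin{proof}
Smoothability follows from Propositions \ref{form} and \ref{res4}, by Theorem \ref{criterion}(1) in the first case and by Theorem \ref{criterion}(3) in the second. The invariants come from Proposition \ref{stable4}.

The involution acts on $\Def(X_u)$, and we choose the parameters so that $t_2=\iota^*t_1$. Since $h^1(X,T_X)=1$, the equisingular deformation space is a nonsingular curve covered by our family. So $\iota$ acts trivially on $H^1(X,T_X)$. It acts by $-1$ on $H^2(X,T_X)$, by Proposition \ref{form}.

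(1) The map $\ob$ is surjective and equivariant, and so its kernel is the invariant line in $\C^2$. By \eqref{seq}, $\Def(X_u)$ is nonsingular of dimension $2$, and $\iota$ acts trivially on its tangent space. Hence $\iota$ acts trivially on $\Def(X_u)$, and $t_1=t_2$.

(2) Now $\ob=0$, so $\dim T^1=3$ and $T^2=H^2(X,T_X)$. We complete $t_1,t_2$ with an invariant function $s$. This gives an equivariant embedding of $\Def(X_u)$ in $(\C^3,0)$, with ideal $I$. By naturality of the obstruction theory, $I/\mathfrak mI$ is an equivariant quotient of the dual of $T^2$. So $I$ is generated by one anti-invariant function, and we write it as $(t_1-t_2)k$. It has order at least two, and hence $k(0,0,0)=0$. The points $(s,0,0)$ with $s\neq0$ small correspond to surfaces as in (1), where the tangent space has dimension $2$. Therefore $k(s,0,0)\neq0$ for these $s$.

For the last claim, consider the curve $t_1-t_2=k=0$ in case (2). Near the origin it meets $t_1=0$ only at the origin, and so its other points correspond to nonsingular surfaces $S$. The Kuranishi space of such an $S$ is the germ of $\Def(X_u)$ at that point. It is a hypersurface in $\C^3$ which is singular along a curve, and so it is not normal.
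\end{proof}

\begin{remark}
By (1), the surfaces $X_u$ sweep out a boundary divisor of the KSBA space whose general member has two Wahl singularities. This cannot happen when $H^2(X,T_X)=0$. By (2), at the zeros of the residue a second branch $k=0$ appears. It is finite and surjective over the $(t_1,t_2)$-plane, and so along it the two singularities can be smoothed independently again.
\end{remark}

\begin{thebibliography}{CFPRR23}

\bibitem[BW74]{BW74} D. Burns and J. Wahl, \emph{Local contributions to global deformations of surfaces}, Invent. Math. 26 (1974), 67--88.

\bibitem[Cat89]{Cat89} F. Catanese, \emph{Everywhere non reduced moduli spaces}, Invent. Math. 98 (1989), 293--310.

\bibitem[CFPRR23]{CFPRR23} S. Coughlan, M. Franciosi, R. Pardini, J. Rana, and S. Rollenske, \emph{On T-divisors and intersections in the moduli space of stable surfaces $\overline{\mathfrak M}_{1,3}$}, J. London Math. Soc. 107 (2023).

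\bibitem[FL81]{FL81} W. Fulton and R. Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. 862, Springer, 1981, 26--92.

\bibitem[Hack12]{Hack12} P. Hacking, \emph{Compact moduli spaces of surfaces of general type}, Contemp. Math. 564 (2012), 1--18.

\bibitem[HP10]{HP10} P. Hacking and Y. Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. 146 (2010), 169--192.

\bibitem[Har70]{Har70} R. Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem[Hor75]{Hor75} E. Horikawa, \emph{On deformations of quintic surfaces}, Invent. Math. 31 (1975), 43--85.

\bibitem[KSB88]{KSB88} J. Koll\'ar and N. I. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988), 299--338.

\bibitem[LP07]{LP07} Y. Lee and J. Park, \emph{A simply connected surface of general type with $p_g=0$ and $K^2=2$}, Invent. Math. 170 (2007), 483--505.

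\bibitem[LP11]{LP11} Y. Lee and J. Park, \emph{A construction of Horikawa surface via $\Q$-Gorenstein smoothings}, Math. Z. 267 (2011), 15--25.

\bibitem[Nor83]{Nor83} M. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 305--344.

\bibitem[PPS09]{PPS09} H. Park, J. Park, and D. Shin, \emph{A simply connected surface of general type with $p_g=0$ and $K^2=4$}, Geom. Topol. 13 (2009), 1483--1494.

\bibitem[Ran17]{Ran17} J. Rana, \emph{A boundary divisor in the moduli space of stable quintic surfaces}, Internat. J. Math. 28 (2017), arXiv:1407.7148.

\bibitem[RU22]{RU22} J. Reyes and G. Urz\'ua, \emph{Exotic surfaces}, arXiv:2211.13163.

\bibitem[Sza26]{Sza26} Z. Szab\'o, \emph{Simply connected quotients of fake quadrics}, arXiv:2611.09603.

\bibitem[TMS26]{TMS26} \emph{Three minimal surfaces with $p_g=0$ and $(K^2,|\pi_1|)=(8,875),(6,1),(5,1)$}, arXiv:2612.39521.

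\bibitem[Urz16]{Urz16} G. Urz\'ua, \emph{$\Q$-Gorenstein smoothings of surfaces and degenerations of curves}, Rend. Semin. Mat. Univ. Padova 136 (2016), arXiv:1311.4844.

\end{thebibliography}

\end{document}
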